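\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\depth{\operatorname{depth}}
\newcommand\ext{\operatorname{Ext}}
\newcommand\tor{\operatorname{Tor}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Der{\operatorname{Der}}
\newcommand\tr{\operatorname{tr}}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand\fa{{\mathfrak a}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\me{{\mathcal E}}
\newcommand\ms{{\mathcal S}}
\newcommand\mb{{\mathcal B}}
\newcommand\mt{{\mathcal T}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\xra}{\xrightarrow}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
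\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\begin{document}
\title[Stable cohomology as a trivial extension]{A short proof of the trivial extension theorem for the stable cohomology of Gorenstein local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Gorenstein local ring with residue field $k$. Ferraro proved that if the algebra $\ext_R(k,k)$ has depth at least $2$, then the stable cohomology algebra $\wh\ext_R(k,k)$ is the trivial extension of $\ext_R(k,k)$ by a shift of its graded dual. We give a short proof, based on traces of matrices and the Poincar\'e--Birkhoff--Witt theorem. It needs no hypothesis on depth and applies whenever $R$ is not a hypersurface. We also give a direct proof of Ferraro's description of the bounded cohomology bimodule $\ov\ext_R(k,N)$ over an arbitrary local ring.
\end{abstract}
\maketitle

\section*{Introduction}
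Let $(R,\fm,k)$ be a commutative Noetherian local ring of dimension $d$. Vogel's extension of Tate cohomology, published by Goichot \cite{Go}, attaches to $k$ a $\mathbb Z$-graded algebra $\ms$ and a homomorphism of algebras
\[
\iota\colon\me=\ext_R(k,k)\lra\wh\ext_R(k,k)=\ms .
\]
The kernel and cokernel of $\iota$ are controlled by an $\me$-bimodule, the bounded cohomology $\mb=\ov\ext_R(k,k)$.

Martsinkovsky \cite{Ma} showed that $\iota$ is injective unless $R$ is regular. For Gorenstein rings with $\depth\me\geq2$, Avramov and Veliche \cite[7.2, 9.2]{AV} showed that $\iota(\me)$ has a complement which is an ideal of square zero, and computed this ideal as a left $\me$-module. Ferraro \cite[Theorem 5.2]{Fe} computed it as a bimodule, and so obtained for these rings an isomorphism of graded algebras
\[
\ms\cong\me\ltimes\Sigma^{1-d}\me^\vee,\qquad\text{where }\me^\vee=\Hom_k(\me,k).\tag{$*$}
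\]
His proof uses DG Lie modules to identify $\mb$ with a shift of $\tor^R(k,k)$, and then $\tor^R(k,k)$ with $\me^\vee$. It concludes by invoking the theorems of Martsinkovsky and of Avramov and Veliche.

We prove $(*)$ without any of these intermediate results. Beyond elementary homological algebra, the argument uses the monomial basis of $\me$ given by the homotopy Lie algebra, and the shape of the injective resolution of $R$. It applies to every Gorenstein ring that is not a hypersurface. In particular, $\me$ splits off $\ms$ for all such rings, a point left open in the introduction of \cite{AV}.

In Section 1 we read off from the monomial basis two elements $x,y\in\me^2$ such that left multiplication by $x$ and right multiplication by $y$ behave like a regular sequence. Section 2 contains the definitions of $\ms$ and $\mb$ and the sign conventions.

In Section 3 we reprove the other main result of \cite{Fe}, a bimodule isomorphism $\ov\ext_R(k,N)\cong\ext_R(k,R)\otimes_k\tor^R(k,N)$ valid over every local ring. The later sections do not depend on it.

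In Section 4 we show that $\mb\cong\Sigma^{-d}\me^\vee$ when $R$ is Gorenstein. The trace makes arbitrary endomorphisms of a resolution dual to bounded ones, and its symmetry accounts for the left and the right action at once. This is the usual trace argument for Serre duality, applied to bounded maps. Buchweitz \cite[7.7.5]{Bu} has the corresponding duality in Tate cohomology.

In Section 5 we prove $(*)$. As in \cite{AV}, the complement of $\me$ consists of torsion elements. The model for the argument is a theorem of Benson and Carlson \cite{BC} on finite groups, extended by Bergh, Jorgensen and Oppermann \cite{BJO}, which requires a regular sequence of two \emph{central} elements. The algebra $\me$ need not contain one. The new observation is that centrality can be dispensed with, since a left multiplication always commutes with a right multiplication.

\section{The homotopy Lie algebra}
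Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring. Upper and lower gradings are related by $C^n=C_{-n}$. Elements of graded objects are taken to be homogeneous, and $|c|$ is the upper degree of $c$.

Let $F$ be the acyclic closure of $k$. It is a graded-commutative DG $R$-algebra and a minimal free resolution of $k$; see \cite[6.3]{Av}. Thus each $F_i$ has finite rank, and $\me=\hh{\End_R(F)}$ has finite $k$-rank in each degree. Let $\Der^\gamma_R(F)\subseteq\End_R(F)$ be the complex of $R$-linear derivations compatible with divided powers. Its homology $\pi$ is the \emph{homotopy Lie algebra} of $R$. We use the following classical facts.

\begin{chunk}\label{pbw}
The graded Lie algebra $\pi$ lies in positive degrees and embeds in $\me$, which is its universal enveloping algebra. Given a totally ordered homogeneous basis of $\pi$, the monomials in basis elements
\[
\theta_1^{n_1}\cdots\theta_r^{n_r},\qquad r\geq0,\quad\theta_1<\dots<\theta_r,\quad n_i\geq1,\quad n_i=1\text{ if $|\theta_i|$ is odd},
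\]
form a $k$-basis of $\me$. This combines the theorem of Milnor--Moore, Andr\'e and Sj\"odin with that of Poincar\'e--Birkhoff--Witt; see \cite[10.2.1]{Av}.

Any total order may be used. Indeed, graded commutators of elements of $\pi$ and squares of odd elements lie in $\pi$, so the monomials for any order span $\me$. Their number in each degree is finite and independent of the order.
\end{chunk}

\begin{chunk}\label{deviations}
Write $\wh R=Q/\fa$ with $(Q,\fn)$ regular and $\fa\subseteq\fn^2$. The rank of $\pi^2$ is the minimal number of generators of $\fa$. If $\fa$ is generated by a regular sequence, then $\pi^n=0$ for $n\geq3$. See \cite[7.1.5, 7.3.3, 10.2.1]{Av}.
\end{chunk}

We call $R$ a \emph{hypersurface} if $\fa$ is principal. This includes the regular rings.

\begin{lemma}\label{xy}
If $R$ is not a hypersurface, then there are $x,y\in\me^2$ such that
\begin{enumerate}
\item the maps $e\mapsto xe$ and $e\mapsto ey$ are injective on $\me$;
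\item $x^n\me\cap\me y^n=x^n\me y^n$ for every $n\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{deviations}, a homogeneous basis of $\pi$ contains two distinct elements $x,y$ of degree $2$. Order it so that $x$ comes first and $y$ comes last. By \ref{pbw}, a basis of $\me$ is given by the products $x^iwy^j$, where $i,j\geq0$ and $w$ runs over the ordered monomials in the remaining elements. Left multiplication by $x$ raises $i$ and right multiplication by $y$ raises $j$, which gives (1). The three subspaces in (2) are spanned by the basis elements with $i\geq n$, with $j\geq n$, and with $i,j\geq n$, respectively.
\end{proof}

\section{Bounded maps and stable cohomology}
If $M$ is a graded bimodule, then $\Sigma^sM$ has components $(\Sigma^sM)^n=M^{n+s}$ and actions $a(\sigma^sm)b=(-1)^{s|a|}\sigma^s(amb)$. If $M$ is a DG bimodule over a DG $R$-algebra and $X$ is a complex of $R$-modules, then $\Hom_R(M,X)$ is a DG bimodule, naturally in $M$ and $X$, with actions
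\begin{equation}\label{dual}
(\psi a)(m)=\psi(am),\qquad(a\psi)(m)=(-1)^{|a|(|\psi|+|m|)}\psi(ma).
\end{equation}
In particular, this defines the $\me$-bimodule $\me^\vee=\Hom_k(\me,k)$.

Let $G$ be a free resolution of an $R$-module $N$. A homogeneous map $F\to G$ is \emph{bounded} if it vanishes on $F_i$ for $i\gg0$. Such maps make up a subcomplex $\ov\Hom_R(F,G)$ of $\Hom_R(F,G)$, which is stable under composition on both sides. Its homology $\ov\ext_R(k,N)$ is therefore an $\ext_R(N,N)$-$\me$-bimodule.

For $G=F$ we obtain a DG ideal $J=\ov\Hom_R(F,F)$ of the DG algebra $A=\End_R(F)$. By definition
\[
\mb=\hh J,\qquad\me=\hh A,\qquad\ms=\hh{A/J}.
\]
Since $\fm$ annihilates the identity of $\me$, it annihilates $\mb$ and $\ms$. The homology sequence of $0\to J\to A\to A/J\to0$ is an exact sequence of $\me$-bimodules
\begin{equation}\label{les}
\mb\xra{\ \eta\ }\me\xra{\ \iota\ }\ms\xra{\ \eth\ }\Sigma\mb\xra{\ \Sigma\eta\ }\Sigma\me,
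\end{equation}
in which $\iota$ is a homomorphism of graded $k$-algebras.

\section{The bimodule structure of bounded cohomology}
Set $F^*=\Hom_R(F,R)$, and let $G$ be a free resolution of an arbitrary $R$-module $N$. For $\varphi\in F^*$, $z\in F\otimes_RG$, $\alpha\in\End_R(G)$ and $\theta\in\Der^\gamma_R(F)$, Ferraro sets
\begin{align*}
\alpha\cdot(\varphi\otimes z)&=(-1)^{|\alpha||\varphi|}\varphi\otimes(1\otimes\alpha)(z),\\
(\varphi\otimes z)\cdot\theta&=(-1)^{|\theta||z|}\big(\varphi\theta\otimes z-\varphi\otimes(\theta\otimes1)(z)\big),
\end{align*}
where $(1\otimes\alpha)(u\otimes g)=(-1)^{|\alpha||u|}u\otimes\alpha(g)$. Applied to cycles, these formulas let $\ext_R(N,N)$ and $\pi$ operate on $\ext_R(k,R)\otimes_k\tor^R(k,N)$.

The next theorem is \cite[Corollary 3.5]{Fe}, and the map $\omega$ in the proof is the one used there. Choosing a basis of $\ext_R(k,R)$ removes the need for Lie actions on tensor products over $F$ and for injective resolutions. For the underlying isomorphism of vector spaces, see also \cite[Section 2]{IMT}.

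\begin{theorem}\label{bounded}
The operations above extend uniquely to a structure of $\ext_R(N,N)$-$\me$-bimodule, and there is an isomorphism of bimodules
\[
\ext_R(k,R)\otimes_k\tor^R(k,N)\cong\ov\ext_R(k,N).
\]
\end{theorem}
\begin{proof}
Define a morphism of complexes $\mu\colon F^*\otimes_RF\to F^*$ by $\mu(\varphi\otimes u)(f)=\varphi(uf)$, and let $\omega$ be the composition
\[
F^*\otimes_RF\otimes_RG\xra{\ \mu\otimes1\ }F^*\otimes_RG\xra{\ \cong\ }\ov\Hom_R(F,G).
\]
The second map sends $\varphi\otimes g$ to $f\mapsto(-1)^{|g||f|}\varphi(f)g$. It is bijective because each $F_i$ is free of finite rank. We show that $[\varphi]\otimes[z]\mapsto[\omega(\varphi\otimes z)]$ is the required isomorphism.

Choose a graded free $R$-module $V$ with zero differential, and a morphism $\rho\colon V\to F^*$ that takes a basis of $V$ to cycles representing a $k$-basis of $\ext_R(k,R)$. The morphism $\mu(\rho\otimes1)\colon V\otimes_RF\to F^*$ sends $v\otimes1$ to $\rho(v)$. Since $\hh{V\otimes_RF}=V\otimes_Rk$, it is a quasi-isomorphism. It remains one after tensoring with the free resolution $G$. Hence $\omega$ induces a bijection
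\[
\ext_R(k,R)\otimes_k\tor^R(k,N)\cong V\otimes_R\hh{F\otimes_RG}\lra\ov\ext_R(k,N).
\]

To compare the actions, write $(u\otimes g)f=(-1)^{|g||f|}uf\otimes g$, so that
\[
\omega(\varphi\otimes z)(f)=(\varphi\otimes1)(zf).
\]
The map $1\otimes\alpha$ is right $F$-linear, and $\alpha(\varphi\otimes1)=(-1)^{|\alpha||\varphi|}(\varphi\otimes1)(1\otimes\alpha)$. This gives $\omega(\alpha\cdot(\varphi\otimes z))=\alpha\circ\omega(\varphi\otimes z)$. Applying $\varphi\otimes1$ to the Leibniz rule
\[
(\theta\otimes1)(zf)-\big((\theta\otimes1)(z)\big)f=(-1)^{|\theta||z|}z\,\theta(f)
\]
gives $\omega((\varphi\otimes z)\cdot\theta)=\omega(\varphi\otimes z)\circ\theta$. Thus the bimodule structure transported from $\ov\ext_R(k,N)$ extends the given operations. It is the only one that does, since $\pi$ generates $\me$.
\end{proof}

\section{The dual of bounded cohomology}
For $\beta\in J^0$ set
\[
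\tr(\beta)=\sum_i(-1)^i\operatorname{trace}(\beta\colon F_i\to F_i)\in R.
\]
The sum is finite because $\beta$ is bounded. Set $\tr(J^n)=0$ for $n\neq0$. The symmetry of the trace of a product of two matrices gives
\begin{equation}\label{cyclic}
\tr(\alpha\beta)=(-1)^{|\alpha||\beta|}\tr(\beta\alpha)\qquad\text{for }\alpha\in A,\ \beta\in J.
\end{equation}
The differential of $J$ is the graded commutator with $\partial^F\in A$, so $\tr$ vanishes on boundaries.

Recall that if $R$ is Gorenstein of dimension $d$, then its minimal injective resolution $I$ has $I^j=0$ for $j>d$, $\Hom_R(k,I^j)=0$ for $j<d$, and $\Hom_R(k,I^d)\cong k$; see \cite[Sections 3.1 and 3.2]{BH}.

\begin{theorem}\label{duality}
If $R$ is Gorenstein of dimension $d$, then $\mb\cong\Sigma^{-d}\me^\vee$ as graded $\me$-bimodules. In particular, $\mb^n=0$ for $n>d$.
\end{theorem}
\begin{proof}
Consider the maps
\[
A\xra{\ \tau\ }\Hom_R(J,R)\lra\Hom_R(J,I)\longleftarrow\Hom_R(J,\Sigma^{-d}I^d),
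\]
where $\tau(\alpha)(\beta)=\tr(\alpha\beta)$, and the other two are induced by $R\to I$ and by the inclusion $\Sigma^{-d}I^d\subseteq I$. All three are morphisms of DG $A$-bimodules for the actions \eqref{dual}. For $\tau$ this follows from \eqref{cyclic} and the vanishing of $\tr$ on boundaries. We check that they are quasi-isomorphisms.

The map $\tau$ is bijective. In degree $n$ it is the product over $i$ of the isomorphisms
\[
\Hom_R(F_i,F_{i-n})\lra\Hom_R(\Hom_R(F_{i-n},F_i),R)
\]
given, up to sign, by the trace pairing on matrices.

Each $J^n$ is free, so the sequence of complexes
\[
0\to\Hom_R(J,R)\to\Hom_R(J,I^0)\to\dots\to\Hom_R(J,I^d)\to0
\]
is exact. It has finitely many terms, so its total complex is exact, and the second map is a quasi-isomorphism.

As $I^j$ is injective, $\hh{\Hom_R(J,I^j)}=\Hom_R(\mb,I^j)$. This is zero for $j<d$, because $\mb$ is a $k$-vector space. The third map is injective, and its cokernel has a finite filtration by shifts of these exact complexes. So it too is a quasi-isomorphism.

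In homology we obtain isomorphisms of $\me$-bimodules
\[
\me\cong\Hom_R(\mb,\Sigma^{-d}I^d)\cong\Hom_k(\mb,\Sigma^{-d}k).
\]
Hence each $\mb^n$ has finite rank, and applying $\Hom_k(-,\Sigma^{-d}k)$ yields
\[
\mb\cong\Hom_k(\me,\Sigma^{-d}k)\cong\Sigma^{-d}\me^\vee.\qedhere
\]
\end{proof}

\section{Stable cohomology of Gorenstein rings}
\begin{definition}
For a graded $\me$-bimodule $M$, the \emph{trivial extension} $\me\ltimes M$ is the graded algebra $\me\oplus M$ with multiplication $(e,m)(e',m')=(ee',em'+me')$.
\end{definition}

\begin{theorem}\label{main}
If $R$ is Gorenstein of dimension $d$ and is not a hypersurface, then there is an isomorphism of graded $k$-algebras
\[
\ms\cong\me\ltimes\Sigma^{1-d}\me^\vee
\]
under which $\iota$ becomes the inclusion of the first summand.
\end{theorem}
\begin{proof}
Choose $x$ and $y$ as in Lemma \ref{xy}. By Theorem \ref{duality}, $\mb$ vanishes in high degrees, so each of its elements is annihilated on the left by a power of $x$. No nonzero element of $\me$ has this property, so $\eta=0$. By \eqref{les} we may regard $\me$ as a subalgebra of $\ms$, and there are isomorphisms of $\me$-bimodules
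\begin{equation}\label{quotient}
\ms/\me\cong\Sigma\mb\cong\Sigma^{1-d}\me^\vee.
\end{equation}
In particular, $\ms$ and $\me$ agree in degrees $\geq d$. Consider the graded right ideal $\mt$ and the graded left ideal $\mt'$ of $\ms$ given by
\[
\mt=\{s\mid x^ns=0\text{ for }n\gg0\},\qquad\mt'=\{s\mid sy^n=0\text{ for }n\gg0\}.
\]
By Lemma \ref{xy}(1), each of them meets $\me$ in zero.

Let $s\in\ms$, and take $n$ so large that $x^ns$ and $sy^n$ lie in $\me$. Then
\[
x^nsy^n\in x^n\me\cap\me y^n=x^n\me y^n,
\]
so $x^n(s-e)y^n=0$ for some $e\in\me$. Consequently
\[
x^n(s-e)\in\me\cap\mt'=0\qquad\text{and}\qquad(s-e)y^n\in\me\cap\mt=0.
\]
This proves $\ms=\me+(\mt\cap\mt')$. As $\mt$ and $\mt'$ meet $\me$ in zero, both are equal to $\mt\cap\mt'$. Thus $\mt$ is a two-sided ideal and $\ms=\me\oplus\mt$. By \eqref{quotient}, $\mt\cong\Sigma^{1-d}\me^\vee$ as $\me$-bimodules.

It remains to show that $\mt^2=0$. Right multiplication by $x$ on $\me^\vee$ is the transpose of the injective map $e\mapsto xe$, so it is surjective. Hence $\mt=\mt x^n$ for all $n$. Given $t\in\mt$, choose $n$ with $x^nt=0$. Then $\mt t=\mt x^nt=0$.
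\end{proof}

The proof that $\eta=0$ follows the idea of Avramov and Veliche's proof of Martsinkovsky's theorem. The last step, which combines torsion with duality, has counterparts in \cite[9.2]{AV} and \cite[Section 2]{BJO}.

\begin{definition}
The \emph{depth} of $\me$ is $\inf\{n\mid\ext^n_\me(k,\me)\neq0\}$, where $k$ and $\me$ are regarded as graded left $\me$-modules.
\end{definition}

We now recover \cite[Theorem 5.2]{Fe}.

\begin{corollary}
If $R$ is Gorenstein of dimension $d$ and $\depth\me\geq2$, then $\ms\cong\me\ltimes\Sigma^{1-d}\me^\vee$ as graded $k$-algebras.
\end{corollary}
\begin{proof}
It suffices to check that a hypersurface has $\depth\me\leq1$. For such a ring, \ref{deviations} gives $\pi=\pi^1\oplus\pi^2$ with $\pi^2$ of rank at most $1$. If $\pi^2=0$, then $\me$ has finite rank by \ref{pbw}, so $\Hom_\me(k,\me)\neq0$. If $\pi^2=ky\neq0$, then \ref{pbw}, with $y$ placed last, gives an exact sequence of left modules
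\[
0\lra\Sigma^{-2}\me\xra{\ \cdot y\ }\me\lra\me/\me y\lra0
\]
in which $\me/\me y$ is nonzero of finite rank. Then $\Hom_\me(k,\me/\me y)\neq0$, so $\Hom_\me(k,\me)$ and $\ext^1_\me(k,\me)$ cannot both vanish.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{main} fails for every hypersurface. If $R$ is regular, then $\ms=0$. Otherwise $\ms$ is obtained from $\me$ by inverting a central element of degree $2$; see \cite[10.2.3]{Bu} or \cite[8.4]{AV}. A trivial extension of $\me$ maps onto $k$ as a graded algebra, so it has no unit of degree $2$.
\end{remark}

\end{document}
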